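\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\mc}{\mathcal}
\newcommand{\cc}{\mathfrak c}
\newcommand{\CC}{\mathfrak C}
\newcommand{\NN}{\mathsf N}
\newcommand{\me}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Spectral measures of inflation tilings]{Spectral measures of inflation tilings:\\ equidistribution and exact dimension}
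\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spectral and diffraction measures of the self-similar tilings of the line that arise from primitive substitutions. Assuming only that the inflation factor $\theta$ is not a Salem number, we show that each of these measures is a finite sum of exact dimensional measures. The dimensions come from a finite list that depends only on the substitution, and they are given by Lyapunov exponents of the Fourier matrix cocycle. The main step is an equidistribution theorem: for a spectrally typical frequency $\xi$, the sequence $(\theta^n\xi)$ is generic for one of finitely many ergodic measures on a torus. The Fourier coefficients of these measures are computed from a Markov chain of overlapping tiles. As an application, the singular continuous diffraction of the non-Pisot inflation $a\mapsto abbb$, $b\mapsto a$ is exact dimensional.
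\end{abstract}

\maketitle

\section{Introduction}

Fractal geometry gives a quantitative language for singular continuous spectra. The first question about a singular measure is whether the mass of small balls around typical points follows a power law. If it does, the measure is called exact dimensional, and its Hausdorff, packing and entropy dimensions agree. For ergodic measures of conformal expanding maps this is classical, and for self-similar measures with overlaps it is a theorem of Feng and Hu \cite{FH}. For the diffraction measures of aperiodic order, such power laws have been investigated numerically since the work of Godr\`eche and Luck \cite{GL}.

Rigorous answers have mostly been tied to substitutions of constant length. The scaling of the Thue--Morse measure was described in \cite{BGKS}. Building on \cite{FSS}, Gohlke, Kesseb\"ohmer and Schindler \cite{GKS} carried out the fractal analysis of the generalized Thue--Morse measures, and their work is our starting point; see also \cite{GLS}. These diffraction measures are periodic and ergodic for an expanding circle map, so that the ergodic theorem supplies the local dimension. Queff\'elec \cite{Q} gave a similar description of the spectrum of general substitutions of constant length.

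This mechanism is lost when the inflation factor $\theta$ is irrational. The spectral measures are then matrix Riesz products on the real line, where multiplication by $\theta$ has no recurrence. Bufetov and Solomyak \cite{BS20,BS22} expressed the \emph{lower} local dimension at a given frequency by the \emph{upper} Lyapunov exponent of a matrix cocycle at that frequency; see \cite{ST} for higher dimensions. The same cocycle was used in \cite{BFGR} to exclude absolutely continuous diffraction. These results leave open whether the local dimension exists, and which values it takes, at the frequencies that carry the measure. If the measure is singular, information about Lebesgue-typical frequencies does not help. For scalar Riesz products one can use the weak dependence of lacunary factors \cite{Pey,Fan}, but the products that come from substitutions are neither scalar nor dissociate.

In this work we answer the question for every primitive substitution whose inflation factor is not a Salem number. The frequencies form a line in a torus, and this line is a strong unstable leaf of a toral endomorphism. We determine the asymptotic distribution of spectrally typical points on this particular leaf. The main case is that of a non-Pisot factor. Then the endomorphism also expands transversally to the leaf, and nearby leaves cannot be compared by bounded distortion. Two things have to be shown: only finitely many limit distributions occur, and typical orbits lose no mass to the fixed point that corresponds to the central Bragg peak.

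We use several known ideas. Overlaps go back to Solomyak \cite{Sol}. Lemma~\ref{lem:ball} is a Hilbert space version of an estimate in \cite{BS14}, and the digit expansion in Subsection~\ref{sec:returns} is that of the Erd\H os--Kahane argument employed there. The functions $W_a$ in Subsection~\ref{sec:overlaps} are the finitely additive measures of Bufetov \cite{Buf}. Lemma~\ref{lem:fup} follows the induction on scales behind the fractal uncertainty principle of Dyatlov and Jin \cite{DJ}. Conditioning a spectral measure on repeated observations is borrowed from the theory of quantum trajectories \cite{KM}.

\section{Notation and main results}

Let $\zeta$ be a primitive substitution on a finite alphabet, with Perron--Frobenius eigenvalue $\theta>1$ of degree $d$. We realize the letter $a$ as a labelled interval $[0,\ell_a]$. The lengths $\ell_a>0$ are chosen in $\Z[\theta]$ so that $\theta\ell_a$ is the total length of $\zeta(a)$. Let $\Omega$ be the associated space of tilings of $\R$. The translation flow on $\Omega$ is minimal and has a unique invariant probability measure $\mu$; see \cite{Sol,BG}. The inflation $\Phi\colon\Omega\to\Omega$ satisfies $\Phi(T-x)=\Phi T-\theta x$ and hence preserves $\mu$.

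We write $\me(x)=\exp(2\pi\mathrm i x)$ and $U_tf(T)=f(T-t)$. The \emph{spectral measure} of $f\in L^2(\mu)$ is determined by
\[
\langle U_tf,f\rangle=\int_\R\me(t\xi)\dd\sigma_f(\xi).
\]
Place a weight, depending on the label, at the left endpoint of each tile. The diffraction measure $\widehat\gamma$ of this Dirac comb satisfies $\sigma_f=|\widehat\varphi|^2\,\widehat\gamma$, where $f$ is the comb smoothed with a test function $\varphi$ \cite{Dw}. All our results therefore apply to diffraction measures as well.

\subsection{Exact dimensionality}
The \emph{local dimension} of a measure $\sigma$ at $\xi$ is
\[
d_\sigma(\xi)=\lim_{r\searrow0}\frac{\log\sigma(B(\xi,r))}{\log r},
\]
if the limit exists. Here $B(\xi,r)$ is the closed ball. We write $\underline d_\sigma$ and $\overline d_\sigma$ for the lower and upper limits, and we call $\sigma$ \emph{exact dimensional} if $d_\sigma$ exists and is constant $\sigma$-almost everywhere. Recall that $\theta$ is a \emph{Pisot number} if its other conjugates lie in the open unit disc. It is a \emph{Salem number} if they lie in the closed unit disc and one of them has modulus $1$. Our first main result reads as follows.

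\begin{theorem}\label{thm:exact}
Assume that $\theta$ is not a Salem number. There is a finite set $D\subset[0,1]$, depending only on $\zeta$, such that for every $f\in L^2(\mu)$ the local dimension of $\sigma_f$ exists and belongs to $D$ at $\sigma_f$-almost every point. In particular, $\sigma_f$ is a finite sum of exact dimensional measures.
\end{theorem}

This includes the flows along orientable pseudo-Anosov foliations with a non-Salem stretch factor, which are measurably isomorphic to such tiling flows. For constant length, the statement can be extracted from \cite{Q} by standard arguments, and we claim no novelty there.

\subsection{Typical frequencies via overlaps}
Let $\Gamma\subset\Z[\theta]$ be the additive group generated by the lengths, so that $\theta\Gamma\subset\Gamma$. Its dual group $\G$ is a torus, with the endomorphism $(Az)(t)=z(\theta t)$. A frequency $\xi$ defines the point $\iota(\xi)\colon t\mapsto\me(t\xi)$ of $\G$, and $A\iota(\xi)=\iota(\theta\xi)$. For a measure $\nu$ on $\G$ we set $\widehat\nu(t)=\int z(t)\dd\nu(z)$. We call $\xi$ \emph{generic} for $\nu$ if $\frac1N\sum_{n<N}\me(t\theta^n\xi)\to\widehat\nu(t)$ for all $t\in\Gamma$.

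An \emph{overlap} is a triple $w=(a,b,s)$ such that $I_w=[0,\ell_a]\cap[s,s+\ell_b]$ has positive length. Its \emph{displacement} $s$ lies in $\Gamma$ unless stated otherwise. If both tiles are inflated $k$ times, the new vertices cut $\theta^kI_w$ into pieces. Each piece is the intersection of two tiles and defines an overlap, called a \emph{$k$-descendant} of $w$. Choose $x\in I_w$ uniformly and let $w_k$ be the $k$-descendant that contains $\theta^kx$. Then $(w_k)$ is a Markov chain on a countable set, with transition operator $P$. Let $\CC$ be the set of its \emph{finite} closed irreducible classes. One of them is the \emph{coincidence class}, formed by the overlaps $(a,a,0)$.

For $t\in\Gamma$, let $\pi_t$ be the law of the overlap formed by the tiles of $T-t$ and of $T$ at the origin, where $T$ has law $\mu$. This law has finite support, and $\pi_tP=\pi_{\theta t}$. Let $p_\cc(t)$ be the probability that the chain with initial law $\pi_t$ is absorbed in $\cc\in\CC$.

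\begin{theorem}\label{thm:equi}
Assume that $\theta$ is not a Salem number. Then $\CC$ is finite, and there are ergodic $A$-invariant probability measures $\nu_1,\dots,\nu_r$ on $\G$, with $r\le\#\CC$, such that the following holds. For every $f\in L^2(\mu)$, $\sigma_f$-almost every $\xi\ne0$ is generic for one of the $\nu_j$. Each $\widehat{\nu_j}$ is a linear combination of the functions $p_\cc$, $\cc\in\CC$.
\end{theorem}

Let $\mc G_j$ be the set of $\xi\neq0$ that are generic for $\nu_j$. We keep only those $\nu_j$ for which $\mc G_j$ is charged by some spectral measure.

The \emph{Fourier matrix} has entries $M(z)_{ab}=\sum_x\overline{z(x)}$, where $x$ runs over the left endpoints of the tiles $b$ in the inflated tile $a$. We set
\[
M_k(z)=M(A^{k-1}z)\cdots M(z),\qquad \chi(\nu)=\lim_{k\to\infty}\frac1k\int\log\|M_k\|\dd\nu .
\]
Theorem~\ref{thm:exact} is a consequence of Theorem~\ref{thm:equi} and the following formula.

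\begin{theorem}\label{thm:formula}
In the setting of Theorem~\ref{thm:equi}, for every $f\in L^2(\mu)$ and $\sigma_f$-almost every $\xi\in\mc G_j$,
\[
d_{\sigma_f}(\xi)=\alpha_j:=2-\frac{2\chi(\nu_j)}{\log\theta}.
\]
Moreover, there is a constant $C$ such that, for all $k\ge1$,
\[
0\le\alpha_j-\Bigl(2-\frac1{k\log\theta}\int\log\bigl(1+\|M_k\|^2\bigr)\dd\nu_j\Bigr)\le\frac Ck .
\]
\end{theorem}

\begin{coro}\label{cor:one}
Suppose in addition that $\CC$ consists of the coincidence class alone. Then all spectral measures are exact dimensional on $\R\setminus\{0\}$, with the same dimension $2-2\chi(\nu)/\log\theta$. The coefficient $\widehat\nu(t)$ is the limit, as $n\to\infty$, of the proportion of $\R$ covered by tiles common to $T$ and $T-\theta^nt$.
\end{coro}

\subsection{The special case of Salem numbers}
If $\theta$ is neither Pisot nor Salem, it has a conjugate $\lambda$ with $1<|\lambda|<\theta$. We call this the \emph{expanding case}. Our arguments for non-Pisot factors use $\lambda$ in an essential way, and we make no claim for Salem numbers; see \cite{MS} for the known spectral estimates in that case. We also do not treat tile lengths other than the natural ones, nor the dimension of sets of atypical frequencies.

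\subsection{Structure of the paper}
Section~\ref{sec:local} introduces local functions and two ways of observing a random frequency. In Section~\ref{sec:equi} we prove Theorem~\ref{thm:equi}, and in Section~\ref{sec:decay} we deduce Theorem~\ref{thm:formula}. Section~\ref{sec:example} applies the results to a binary non-Pisot inflation. Three technical statements used in Section~\ref{sec:equi} are proved in Section~\ref{sec:technical}. The letters $c$ and $C$ stand for positive constants that may change from line to line.

\section{Local functions and conditional spectral measures}\label{sec:local}

We call $g\in L^2(\mu)$ \emph{$R$-local} if $g(T)$ depends only on the tiles of $T$ that meet $[-R,R]$. Let $\mc L_n$ be the space of $\theta^n$-local functions. The union of these spaces is dense in $L^2(\mu)$. The isometry $Vg=g\circ\Phi$ maps $\mc L_{n+1}$ into $\mc L_n$ and satisfies $U_tV=VU_{\theta t}$. Hence $\sigma_{Vg}$ is the image of $\sigma_g$ under $\xi\mapsto\theta\xi$.

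A \emph{collared tile} is a tile together with all tiles within distance $1$ of it. Up to translation there are finitely many, and each has positive frequency. An element of $\mc L_0$ is given by one square integrable function on the central tile of each collared tile. Thus, for every $T\in\Omega$ and every interval $J$,
\begin{equation}\label{eq:local}
\int_J|g(T-x)|^2\dd x\le C(|J|+1)\|g\|^2,\qquad g\in\mc L_0 .
\end{equation}
The same holds for $R$-local functions, with a constant that depends on $R$.

Take a patch that contains all collared tiles, and let $t_0\in\Gamma$, $t_0\ge1$, be the distance between two of its occurrences. Let $\Omega_0$ be the set of tilings in which the collared tile at the origin recurs at distance $t_0$ to the right. There is $c_0>0$ such that
\begin{equation}\label{eq:return}
U_{t_0}g=g\ \text{ on }\Omega_0\qquad\text{and}\qquad\int_{\Omega_0}|g|^2\dd\mu\ge c_0\|g\|^2,\qquad g\in\mc L_0 .
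\end{equation}

In this section, in Section~\ref{sec:equi} and in Subsection~\ref{sec:returns}, we replace $\zeta$ by a power so that
\[
\theta\ge10\,t_0 .
\]
This does not change $\Omega$, $\Gamma$, $\mc L_0$ or $t_0$. Since $\theta$ exceeds its other conjugates in modulus, it also preserves the degree $d$ and the distinction between the Pisot and the expanding case. Now $U_{t_0\theta^n}\mc L_n\subset\mc L_{n+1}$. We set
\[
q_n(\xi)=\sin^2(\pi t_0\theta^n\xi),\qquad \Psi_L(\xi)=\exp\Bigl(-c_0\sum_{0<n<L}q_n(\xi)\Bigr).
\]

\begin{lemma}\label{lem:ball}
For every unit vector $g\in\mc L_{m+1}$, every $\xi\in\R$ and every $L\ge1$, we have $\sigma_g(B(\xi,\theta^{-m-L}))\le2\Psi_L(\theta^m\xi)$.
\end{lemma}

\begin{proof}
The operator $Q_n=\frac12\bigl(1+\me(-t_0\theta^n\xi)U_{t_0\theta^n}\bigr)$ maps $\mc L_n$ into $\mc L_{n+1}$. For $h\in\mc L_n$, the parallelogram law and \eqref{eq:return}, applied to $V^nh$, give
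\[
\|Q_nh\|^2=\|h\|^2-\tfrac14\|h-\me(-t_0\theta^n\xi)U_{t_0\theta^n}h\|^2\le(1-c_0q_n(\xi))\|h\|^2 .
\]
Apply $Q_n$ to $g$ successively for $m<n<m+L$. This yields
\[
\int\prod_{m<n<m+L}\cos^2\bigl(\pi t_0\theta^n(\xi'-\xi)\bigr)\dd\sigma_g(\xi')\le\Psi_L(\theta^m\xi).
\]
On $B(\xi,\theta^{-m-L})$ the integrand is at least $\prod_{j\ge1}\cos^2(10^{-j}\pi)>1/2$.
\end{proof}

Let $g$ be a unit vector and let $\xi$ be a random variable with law $\sigma_g$. Suppose that an observation $Y$ has conditional density $|\psi_y(\xi)|^2$ given $\xi$. By Bayes' formula, the conditional law of $\xi$ given $Y=y$ is the spectral measure of a unit vector $g_y$. It is obtained by applying the spectral multiplier $\psi_y$ to $g$ and normalizing. We use two kinds of observations, always conditionally independent given $\xi$.

\emph{Readings.} Fix a smooth function $\phi$ with $\|\phi\|_2=1$ and with support in $|u|\le\min\{1,\min_a\ell_a/4\}$. A \emph{reading at level $m$} is $Y=\xi+\theta^{-m}Z$, where $Z$ is independent of $\xi$ and has density $|\widehat\phi|^2$. Then $g_y$ is proportional to $\int\phi(u)\,\me(-u\theta^my)\,U_{u\theta^m}g\dd u$.

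\emph{Marks.} A \emph{mark at time $m$} is placed with probability $q_m(\xi)$. The new vector is proportional to $(1-U_{t_0\theta^m})g$ if the mark is placed, and to $(1+U_{t_0\theta^m})g$ otherwise.

In both cases, $g\in\mc L_m$ implies that the new vector lies in $\mc L_{m+1}$. Thus locality is preserved exactly under conditioning.

\section{Correlations along the inflation}\label{sec:equi}

In this section we prove Theorem~\ref{thm:equi}. Fix $\ell_0>0$ such that, whenever a tile is cut by the vertices of another tiling, one of the pieces has length at least $\ell_0$. We call $w$ \emph{long} if $|I_w|\ge\ell_0$. The proofs of the next three statements are postponed to Section~\ref{sec:technical}.

\begin{prop}\label{prop:chain}
The set $\CC$ is finite. In the Pisot case, the overlap chain is almost surely absorbed in a class of $\CC$. In the expanding case, there are $c>0$ and $k_0$ such that, almost surely, the chain is either absorbed in a class of $\CC$ or visits infinitely often overlaps $w$ with the following property.
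\begin{itemize}
\item[$(\ast)$] For all $k\ge k_0$, the long $k$-descendants of $w$ have at least $c|\lambda|^k$ different displacements, and any two of these differ by at least $c\,\theta^{-dk}$.
\end{itemize}
\end{prop}

A \emph{$\rho$-tree of height $0$} is a point of $\R$. A \emph{$\rho$-tree of height $h+1$} is the union of two disjoint $\rho$-trees of height $h$ whose diameters are at most $\rho$ times their distance.

\begin{lemma}\label{lem:tree}
Let $\rho,\beta>0$ and $h\ge0$. There is a constant $C$ such that, for all $\delta\in(0,1)$, every $\delta$-separated subset of a unit interval with more than $C\delta^{-\beta}$ points contains a $\rho$-tree of height $h$.
\end{lemma}

The third statement says that typical orbits make long stays near the origin of $\G$ only rarely.

\begin{prop}\label{prop:returns}
In the expanding case, for every $f\in\mc L_0$ and $\sigma_f$-almost every $\xi\ne0$,
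\[
\lim_{L\to\infty}\limsup_{N\to\infty}\frac1N\sum_{n<N}\Psi_L(\theta^n\xi)=0 .
\]
\end{prop}

\subsection{Harmonic functions of overlaps}
For each letter $a$, fix $T_a\in\Omega$ that has the tile $a$ at $[0,\ell_a]$. For local functions $g,g'$ and $w=(a,b,s)$, set
\[
X_k^{g,g'}(w)=\frac1{|I_w|}\int_{I_w}g\bigl(\Phi^k(T_a-x)\bigr)\,\overline{g'\bigl(\Phi^k(T_b-x+s)\bigr)}\dd x,
\]
and write $X^g_k=X^{g,g}_k$. Let $g,g'\in\mc L_0$ be unit vectors. The integrand depends only on $w$ and $x$, unless $x$ is within $\theta^{-k}$ of an endpoint of one of the two tiles. By \eqref{eq:local} and the Cauchy--Schwarz inequality, an interval of length $\delta$ contributes $O(\delta+\theta^{-k})$ to the integral. Hence, uniformly in $g$ and $g'$,
\begin{equation}\label{eq:X}
|X^{g,g'}_k(w)|\le C+O_w(\theta^{-k}),\qquad X^{g,g'}_{k+1}(w)=PX^{g,g'}_k(w)+O_w(\theta^{-k}).
\end{equation}
Since $\Phi$ preserves $\mu$, and since the origin is uniformly distributed in the overlap of $T-t$ and $T$ that contains it, we obtain in the same way
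\begin{equation}\label{eq:corr}
\langle U_{t\theta^k}g,g\rangle=\pi_t(X_k^g)+O_t(\theta^{-k}),\qquad t\in\Gamma .
\end{equation}

Let $m_\cc$ be the stationary law of $\cc\in\CC$. By \eqref{eq:X}, $m_\cc(X_k^{g,g'})$ converges as $k\to\infty$, uniformly on the unit ball of $\mc L_0$. Because $X_k^{Vg,Vg'}=X_{k+1}^{g,g'}$, the limit exists for all local functions. It is invariant under $V$ and bounded by $C\|g\|\|g'\|$. It is also invariant under $U_u$, which only shifts the interval of integration by $u\theta^{-k}$. Therefore
\begin{equation}\label{eq:J}
\lim_{k\to\infty}m_\cc(X_k^{g,g'})=\langle J_\cc g,g'\rangle
\end{equation}
for a bounded operator $J_\cc$ that commutes with the flow and satisfies $V^*J_\cc V=J_\cc$. We want to control
\[
\mc E_{K,t}(g)=\Bigl|\frac1K\sum_{k<K}\langle U_{t\theta^k}g,g\rangle-\sum_{\cc\in\CC}p_\cc(t)\langle J_\cc g,g\rangle\Bigr| .
\]

\begin{definition}
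A sequence $(g_i,K_i)$ of unit vectors $g_i\in\mc L_0$ and integers $K_i\to\infty$ is \emph{diffuse} if
\[
\lim_{L\to\infty}\limsup_{i\to\infty}\frac1{K_i}\sum_{k<K_i}\int\Psi_L(\theta^k\xi)\dd\sigma_{g_i}(\xi)=0 .
\]
\end{definition}

For such a sequence and a finite set $\mc S\subset\R$, we put
\[
S(y)=\frac1{\#\mc S}\sum_{s\in\mc S}\me(sy),\qquad
\mathsf a(\mc S)=\limsup_{i\to\infty}\frac1{K_i}\sum_{k<K_i}\int|S(\theta^k\xi)|^2\dd\sigma_{g_i}(\xi).
\]

\begin{lemma}\label{lem:fup}
Let $(g_i,K_i)$ be diffuse and let $\eps>0$. There are $\rho>0$ and $h$ such that $\mathsf a(\mc S)\le5\eps$ for every $\rho$-tree $\mc S$ of height $h$.
\end{lemma}

\begin{proof}
Choose $R$ with $\PP(|Z|>R)\le\eps$. Choose $L$ such that the upper limit in the definition of diffuseness is at most $\eps/2$. Let $\mc S=\mc S_0\cup\mc S_1$ be the splitting of a $\rho$-tree, and pick $s_0\in\mc S_0$ and $s_1\in\mc S_1$, say with $u=s_1-s_0>0$. Let $S_0(y)$ and $S_1(y)$ be the averages of $\me((s-s_0)y)$ over $\mc S_0$ and of $\me((s-s_1)y)$ over $\mc S_1$. With $H=\frac12(|S_0|^2+|S_1|^2)\le1$ and $F(y)=S_0(y)-\me(uy)S_1(y)$, we have
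\[
|S|^2=H-\tfrac14|F|^2 .
\]

Choose $j\in\Z$ with $(4R\theta)^{-1}<u\theta^{-j}\le(4R)^{-1}$. Let $k$ be such that $m=k+j\ge0$. Let $\xi$ have law $\sigma_{g_i}$, take a reading $Y$ at level $m$, and let $\xi'$ be a conditionally independent copy of $\xi$ given $Y$. Consider the event
\[
E=\bigl\{\theta^{-L}\le\theta^m|\xi-\xi'|\le2R\bigr\}.
\]
By Lemma~\ref{lem:ball}, applied to the conditional law given $Y$, we have $\PP(E^c)\le2\eps+2\,\EE\,\Psi_L(\theta^m\xi)$.

Put $y=\theta^k\xi$ and $y'=\theta^k\xi'$. On $E$ we have $\theta^{-L-1}/(4R)\le u|y-y'|\le1/2$. So $|\me(uy)-\me(uy')|\ge c_1$, where $c_1>0$ depends only on $R$ and $L$. Moreover, $S_0$ and $S_1$ change by at most $\pi\rho$ between $y$ and $y'$. Comparing the values at $y$ and $y'$ of $F$ and of $\me(-u\,\cdot)F$, we find that, on $E$,
\[
|F(y)|+|F(y')|\ge c_1\max\{|S_0(y)|,|S_1(y)|\}-2\pi\rho .
\]
As $y$ and $y'$ have the same law, $4\,\EE|F(y)|^2\ge c_1^2\bigl(\EE H(y)-\PP(E^c)\bigr)-C\rho$. We now average over $k<K_i$. With $c_2=c_1^2/16$ and $\rho$ small in terms of $c_2\eps$, this gives
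\[
\mathsf a(\mc S)\le(1-c_2)\max\{\mathsf a(\mc S_0),\mathsf a(\mc S_1)\}+4c_2\eps .
\]
The constants do not depend on $u$. By induction, $\mathsf a(\mc S)\le(1-c_2)^h+4\eps$ for trees of height $h$.
\end{proof}

The next proposition is the rigidity statement behind Theorem~\ref{thm:equi}.

\begin{prop}\label{prop:rigid}
Let $g_i\in\mc L_0$ be unit vectors and $K_i\to\infty$. In the expanding case, assume that $(g_i,K_i)$ is diffuse. Then $\mc E_{K_i,t}(g_i)\to0$ for every $t\in\Gamma$.
\end{prop}

\begin{proof}
Passing to a subsequence, we may assume that
\[
\eta(w)=\lim_{i\to\infty}\frac1{K_i}\sum_{k<K_i}X_k^{g_i}(w)
\]
exists for all $w$. By \eqref{eq:X}, $\eta$ is bounded and $P\eta=\eta$. On $\cc\in\CC$ it is therefore constant, and by \eqref{eq:J} its value there is $\lim_i\langle J_\cc g_i,g_i\rangle$. The bounded martingale $\eta(w_j)$ converges almost surely to a limit $\kappa$, and $\pi_t(\eta)=\EE\kappa$ if the chain starts with law $\pi_t$. In view of \eqref{eq:corr}, it suffices to show that $\kappa=0$ on almost every path that is not absorbed. By Proposition~\ref{prop:chain}, we only need to treat the expanding case.

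We first bound the averages of $\eta$ over clusters. Let $w^s=(a,b,s)$, $s\in\mc S$, be overlaps with the same labels, where $\mc S$ has diameter at most $\delta\le1/2$. Fix $s_0\in\mc S$. For a unit vector $g\in\mc L_0$ and $k\ge1$, the function
\[
g'=V^k\,\frac1{\#\mc S}\sum_{s\in\mc S}U_{\theta^k(s_0-s)}\,g
\]
lies in $\mc L_0$, and $\|g'\|^2=\int|S(\theta^k\xi)|^2\dd\sigma_g(\xi)$. Replacing each $I_{w^s}$ by $I=I_{w^{s_0}}$, we get
\[
\frac1{\#\mc S}\sum_{s\in\mc S}|I_{w^s}|\,X_k^g(w^s)=\int_I g\bigl(\Phi^k(T_a-x)\bigr)\,\overline{g'(T_b-x+s_0)}\dd x+O(\delta+\theta^{-k}).
\]
By \eqref{eq:local}, the last integral is at most $C\|g'\|$ in modulus. Averaging over $k$ yields
\begin{equation}\label{eq:cluster}
\Bigl|\frac1{\#\mc S}\sum_{s\in\mc S}|I_{w^s}|\,\eta(w^s)\Bigr|\le C\bigl(\mathsf a(\mc S)^{1/2}+\delta\bigr).
\end{equation}

For fixed $k$, the series $\sum_j\EE|\eta(w_{j+k})-\eta(w_j)|^2$ converges. Hence the conditional expectations of its terms, given $w_j$, tend to $0$ almost surely. Each long $k$-descendant of $w_j$ has conditional probability at least $c\,\theta^{-k}$. Thus, almost surely and for every $k$,
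\begin{equation}\label{eq:all}
\max\bigl\{|\eta(w')-\kappa|:\ w'\text{ is a long $k$-descendant of }w_j\bigr\}\longrightarrow0\qquad(j\to\infty).
\end{equation}

Consider a path that satisfies \eqref{eq:all} and visits overlaps with $(\ast)$ infinitely often, and suppose that $\kappa\ne0$. By Lemma~\ref{lem:fup} there are $\delta$, $\rho$ and $h$ such that the right side of \eqref{eq:cluster} is smaller than $\ell_0|\kappa|/2$ for all $\rho$-trees of height $h$ and diameter at most $\delta$. Choose $\beta>0$ with $\theta^{d\beta}<|\lambda|$. By the pigeonhole principle and Lemma~\ref{lem:tree}, there is $k$ such that every overlap with $(\ast)$ has long $k$-descendants with common labels whose displacements form such a tree. Apply this to some $w_j$ with $(\ast)$, where $j$ is so large that the maximum in \eqref{eq:all} is at most $|\kappa|/2$. Then the left side of \eqref{eq:cluster} is at least $\ell_0|\kappa|/2$, which is a contradiction.
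\end{proof}

\subsection{Proof of Theorem \ref{thm:equi}}
Let $f\in\mc L_0$ be a unit vector and let $\xi$ have law $\sigma_f$. Take a reading $Y_n=\xi+\theta^{-n}Z_n$ at each level $n\ge0$, and let $\mc F_n$ be generated by $Y_0,\dots,Y_{n-1}$. The conditional law of $\xi$ given $\mc F_n$ is $\sigma_{f_n}$, where $f_n\in\mc L_n$ is a unit vector obtained from $f$ by a spectral multiplier. Put $g_n=V^nf_n\in\mc L_0$, so that $\sigma_{g_n}$ is the conditional law of $\theta^n\xi$.

Since $J_\cc$ commutes with the flow, the mixed spectral measure of $J_\cc f$ and $f$ has a bounded density $\varphi_\cc$ with respect to $\sigma_f$. As $\xi=\lim_n Y_n$, martingale convergence shows that, almost surely,
\begin{equation}\label{eq:mart}
\langle J_\cc g_n,g_n\rangle=\langle J_\cc f_n,f_n\rangle=\EE[\varphi_\cc(\xi)\mid\mc F_n]\longrightarrow\varphi_\cc(\xi).
\end{equation}

Let $F$ be a bounded Lipschitz function, and let $H_n$ be uniformly bounded and $\mc F_n$-measurable. Then, almost surely,
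\begin{equation}\label{eq:lln}
\frac1N\sum_{n<N}H_n\Bigl(F(\theta^n\xi)-\int F\dd\sigma_{g_n}\Bigr)\longrightarrow0 .
\end{equation}
Indeed, the $n$th term has conditional mean zero given $\mc F_n$. For $n'>n$, it is within $C\theta^{n-n'}|Z_{n'-1}|$ of an $\mc F_{n'}$-measurable variable. So the covariances decay exponentially, and the strong law of large numbers applies.

Fix an outcome with $\xi\ne0$ that satisfies \eqref{eq:mart} and the countably many instances of \eqref{eq:lln} used below. In the expanding case, we also require the conclusion of Proposition~\ref{prop:returns}. We claim that, for all $t\in\Gamma$,
\begin{equation}\label{eq:mean}
\lim_{K\to\infty}\limsup_{N\to\infty}\frac1N\sum_{n<N}\mc E_{K,t}(g_n)=0 .
\end{equation}
Suppose not. As $\mc E_{K,t}$ is uniformly bounded, there are $\eps>0$ and arbitrarily large $K$ for which $\{n:\mc E_{K,t}(g_n)>\eps\}$ has upper density greater than $\eps$. In the Pisot case this contradicts Proposition~\ref{prop:rigid}. In the expanding case, choose $L_j$ such that the upper limit in Proposition~\ref{prop:returns} is at most $4^{-j}\eps$ for $L=L_j$. By \eqref{eq:lln}, the quantity
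\[
\sum_{j=1}^K\frac{2^j}K\sum_{k<K}\int\Psi_{L_j}(\theta^ky)\dd\sigma_{g_n}(y)
\]
has upper Ces\`aro mean at most $\eps$ in $n$. So, for each of our $K$, there is $n=n(K)$ for which this quantity is at most $1$ and $\mc E_{K,t}(g_n)>\eps$. The sequence $(g_{n(K)},K)$ is diffuse, which again contradicts Proposition~\ref{prop:rigid}. This proves \eqref{eq:mean}.

Put $F_K(y)=\frac1K\sum_{k<K}\me(t\theta^ky)$ and $p(t)=\sum_\cc p_\cc(t)\varphi_\cc(\xi)$. Combining \eqref{eq:mart}, \eqref{eq:lln} and \eqref{eq:mean}, we obtain
\[
\lim_{K\to\infty}\limsup_{N\to\infty}\Bigl|\frac1N\sum_{n<N}H_n\bigl(F_K(\theta^n\xi)-p(t)\bigr)\Bigr|=0 .
\]
The choice $H_n=1$ shows that $\xi$ is generic for an invariant measure $\nu$ with $\widehat\nu=p$. Next, take $t'\in\Gamma$, $j\ge0$ and $H_n=\me(t'\theta^{n-j}Y_{n-1})$. This differs from $\me(t'\theta^{n-j}\xi)$ by at most $C|t'|\theta^{-j}|Z_{n-1}|$. By the law of large numbers for $|Z_n|$,
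\[
\limsup_{K\to\infty}\Bigl|\frac1K\sum_{k<K}\int z(t')\,(A^{k+j}z)(t)\dd\nu(z)-\widehat\nu(t')\,\widehat\nu(t)\Bigr|\le C|t'|\theta^{-j}.
\]
The left side does not depend on $j$, so it vanishes. Hence $\nu$ is ergodic.

We now return from the power $\zeta^l$ to $\zeta$. If $\xi$ is generic for an $A^l$-ergodic measure $\nu'$, then, with respect to $A$, it is generic for the ergodic measure $\nu=\frac1l\sum_{i<l}A^i_*\nu'$. The finite closed classes of $P^l$ are the pieces $\cc'\subset\cc$ into which the classes of $P$ split cyclically, and
\[
\frac1l\sum_{i<l}p_{\cc'}(\theta^it)=m_\cc(\cc')\,p_\cc(t).
\]
So $\widehat\nu$ lies in the span of the $p_\cc$. Distinct ergodic measures are linearly independent, so at most $\#\CC$ of them have this property.

The set of frequencies that are generic for one of these measures is invariant under multiplication by $\theta^{\pm1}$. Using $V$, the conclusion therefore extends from $\mc L_0$ to all local functions, and by density to $L^2(\mu)$. \qed

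\section{Measure decay at generic frequencies}\label{sec:decay}

In this section $\zeta$ is the original substitution, and we write $M_k(\xi)$ for $M_k(\iota(\xi))$. The $(a,b)$ entry of this matrix is $\sum_x\me(-x\xi)$, where $x$ runs over the left endpoints of the tiles $b$ in the $k$-fold inflation of $a$. We fix $\nu=\nu_j$ and put
\[
\Lambda_k=\frac1k\int\log\bigl(1+\|M_k\|^2\bigr)\dd\nu .
\]
By the subadditive ergodic theorem, $\Lambda=\inf_k\Lambda_k=\lim_k\Lambda_k=2\max\{\chi(\nu),0\}$. The first lemma is the easy half of the formula in \cite{BS20}.

\begin{lemma}\label{lem:lower}
For every $f\in L^2(\mu)$ and $\sigma_f$-almost every $\xi\in\mc G_j$, we have $\underline d_{\sigma_f}(\xi)\ge2-\Lambda/\log\theta$.
\end{lemma}

\begin{proof}
Let $f$ first be a bounded \emph{tile function}, that is, a bounded function of the label and position of the tile at the origin. The integral of $\me(-\xi x)f(T-x)$ over a $k$-fold inflated tile is $O(\|M_k(\xi)\|)$. An interval of length $\theta^n$ splits into boundedly many inflated tiles of each order $k\le n$ and two partial tiles. Hence
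\[
\sigma_f\bigl(B(\xi,\tfrac12\theta^{-n})\bigr)\le C\Bigl\|\theta^{-n}\int_0^{\theta^n}\me(-\xi x)\,U_xf\dd x\Bigr\|^2\le C\theta^{-2n}\Bigl(\sum_{k=0}^n\|M_k(\xi)\|\Bigr)^2 .
\]
Let $\xi\in\mc G_j$. Cut $M_n$ into blocks of length $k$ and average over the $k$ possible offsets. This gives $\limsup_n\frac1n\log(1+\|M_n(\xi)\|^2)\le\Lambda_k$ for every $k$. So the claim holds for $\sigma_f$ at every point of $\mc G_j$. The same is true for the images of $\sigma_f$ under $\xi\mapsto\theta^{-n}\xi$.

If $g$ is bounded and local, then $V^ng$ agrees with a bounded tile function outside a set of measure $O(\theta^{-n})$. Consequently, countably many of the above images have the property that their common null sets are null for every spectral measure. Let $f\in L^2(\mu)$. By the differentiation theorem for measures, for $\sigma_f$-almost every $\xi$ one of these images $\sigma$ satisfies $\sigma_f(B(\xi,r))=O(\sigma(B(\xi,r)))$ as $r\to0$. The claim follows.
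\end{proof}

The opposite bound holds for all measures, because the matrix products have bounded total mass at each scale.

\begin{lemma}\label{lem:upper}
There is a constant $C$ such that, for every finite measure $\sigma$ and every $k\ge1$, we have $\overline d_\sigma(\xi)\le2-\Lambda_k/\log\theta+C/k$ for $\sigma$-almost every $\xi\in\mc G_j$.
\end{lemma}

\begin{proof}
Put $\Theta=\theta^k$. An entry $u$ of $M_k$ is a sum of $O(\Theta)$ exponentials whose frequencies are uniformly separated and of size $O(\Theta)$. By the large sieve inequality, the integrals of $|u|^2$ and $|u'|^2$ over any unit interval are $O(\Theta)$ and $O(\Theta^3)$, respectively. For an interval $I$ we have $\sup_I|u|^2\le|I|^{-1}\int_I|u|^2+2\int_I|uu'|$. So there is $C_*$, independent of $k$, such that
\begin{equation}\label{eq:sieve}
\sum_I\Theta^{-2}\sup_I\bigl(1+\|M_k\|^2\bigr)\le C_*
\end{equation}
for every family of disjoint subintervals $I$ of a unit interval with $\frac12<\Theta|I|\le1$.

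Fix $0\le l<k$. Let $I_n(\xi)$ be the dyadic interval that contains $\xi$ and has length in $(\frac12,1]\cdot\theta^{-l}\Theta^{-n}$. Define
\[
\omega_n(\xi)=\prod_{i<n}\ \sup_{y\in I_{i+1}(\xi)}\frac{1+\|M_k(\theta^{l}\Theta^iy)\|^2}{C_*\Theta^2}.
\]
This weight is constant on $I_n(\xi)$. By \eqref{eq:sieve}, its values on the intervals of generation $n$ inside a given interval of generation $0$ add up to at most $1$. Hence the part of that interval on which $\sigma(I_n(\xi))<n^{-2}\omega_n(\xi)$ has $\sigma$-measure at most $n^{-2}$. By the Borel--Cantelli lemma, for $\sigma$-almost every $\xi$ and all large $n$,
\[
\log\sigma\bigl(B(\xi,\Theta^{-n})\bigr)\ge\sum_{i<n}\log\bigl(1+\|M_k(\theta^{l+ik}\xi)\|^2\bigr)-n\log(C_*\Theta^2)-2\log n .
\]
We average this over $l<k$. For $\xi\in\mc G_j$, the averaged sum is $nk\Lambda_k+o(n)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:formula} and \ref{thm:exact} and of Corollary \ref{cor:one}]
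Letting $k\to\infty$ in Lemma~\ref{lem:upper} and using Lemma~\ref{lem:lower}, we get $d_{\sigma_f}=2-\Lambda/\log\theta$ almost everywhere on $\mc G_j$. The local dimension of a measure on $\R$ is almost everywhere at most $1$. Thus $\Lambda>0$, and so $\Lambda=2\chi(\nu_j)$. The error bounds follow from $\Lambda\le\Lambda_k$ and Lemma~\ref{lem:upper}. Theorem~\ref{thm:exact} holds with $D=\{0,\alpha_1,\dots,\alpha_r\}$, where $0$ accounts for an atom at the origin. If $\CC=\{\cc\}$, then $\widehat\nu=p_\cc$, because both functions equal $1$ at $t=0$. Finally, $p_\cc(t)=\lim_n\pi_{\theta^nt}(\cc)$.
\end{proof}

\begin{remark}
In the expanding case, all $\alpha_j$ are positive. Indeed, Proposition~\ref{prop:returns} forces $\liminf_N\frac1N\sum_{n<N}q_n(\xi)>0$, and Lemma~\ref{lem:ball} applies.
\end{remark}

\section{Application to a binary non-Pisot inflation}\label{sec:example}

Consider $a\mapsto abbb$, $b\mapsto a$. Here $\theta=(1+\sqrt{13})/2$, $\lambda=1-\theta\approx-1.303$, $\ell_a=\theta$ and $\ell_b=1$. Baake, Frank, Grimm and Robinson \cite{BFGR} showed that the diffraction is purely singular continuous away from the origin.

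\begin{theorem}
For this inflation, $\CC$ consists of the coincidence class alone. Hence, away from the origin, all its spectral and diffraction measures are exact dimensional, with the same positive dimension.
\end{theorem}

\begin{proof}
We use the conjugation $y\mapsto y^*$ and the functions $W_a$, $W_b$ from Subsection~\ref{sec:overlaps}. By \eqref{eq:W}, the values of $\lambda W_b$ are values of $W_a$. The values of $\lambda W_a$ are values of $W_a$ or of $\lambda+i+W_b$ with $i\in\{0,1,2\}$. This contracting system preserves the bounds $-2\le W_a\le2.5$ and $-1.92\le W_b\le1.54$, so these bounds hold.

Let $y\in\Z[\theta]$ be an interior point of one of the two tiles at which the corresponding function takes the value $y^*$. Since $y-y^*\in\sqrt{13}\,\Z$, the bounds leave only $y\in\{1,2,\theta-1,\theta-2\}$. The last two points have $y^*<-2$. So the tile is $a$, and $y\in\{1,2\}$.

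In a finite closed class, \eqref{eq:disp} forces $\Delta_w\equiv s^*$. So an endpoint of one tile of $w$ that is interior to the other tile must be such a point $y$. For $s\ne0$, this leaves only $(a,b,1)$ and $(b,a,-1)$. These have the descendants $(b,a,-2)$ and $(a,b,2)$, which we have just excluded. Thus $s=0$. Since both substituted words begin with $a$, the class contains $(a,a,0)$.
\end{proof}

\section{Combinatorial results and estimates on near returns}\label{sec:technical}

\subsection{Combinatorics of overlaps}\label{sec:overlaps}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
A step of the chain replaces the displacement $s$ by $\theta s$ plus an element of a fixed finite subset of $\Gamma$. In the Pisot case, every path therefore enters a fixed closed set in which all conjugates of $s$ are bounded. This set is finite, and the claims follow.

We turn to the expanding case. Let $y\mapsto y^*$ be the embedding of $\Q(\theta)$ into $\C$ with $\theta^*=\lambda$. For $x\in[0,\ell_a]$, let $v_{a,k}(x)\in\Gamma$ be the last vertex at or before $\theta^kx$ in the $k$-fold inflation of $a$. Since $v_{a,k+1}-\theta v_{a,k}$ takes finitely many values, there is a function $W_a$ with
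\[
v_{a,k}(x)^*=\lambda^kW_a(x)+O(1).
\]
If $|x-x'|\le\theta^{-k}$, then $v_{a,k}(x)-v_{a,k}(x')$ lies in a fixed finite set. So $W_a$ is continuous. We have $W_a(0)=0$ and $W_a(\ell_a)=\ell_a^*\ne0$. If the $k$-fold inflation of $a$ has a tile $b$ at $v$, then
\begin{equation}\label{eq:W}
\lambda^kW_a\bigl(\theta^{-k}(v+y)\bigr)=v^*+W_b(y),\qquad0\le y\le\ell_b .
\end{equation}
For $w=(a,b,s)$, let $\Delta_w(x)=W_a(x)-W_b(x-s)$ on $I_w$. The $k$-descendant that contains $\theta^kx$ has displacement $s_k(x)=\theta^ks+v_{b,k}(x-s)-v_{a,k}(x)$, and so
\begin{equation}\label{eq:disp}
s_k(x)^*=\lambda^k\bigl(s^*-\Delta_w(x)\bigr)+O(1).
\end{equation}
By the choice of $\ell_0$, every subinterval of $\theta^kI_w$ of length $2\max_a\ell_a$ contains a long $k$-descendant. We proceed in four steps.

\emph{Step 1.} No $W_a$ is affine on an interval. Otherwise, \eqref{eq:W} with $b=a$ would give $\ell_a^*=O(|\lambda/\theta|^k)$ for all large $k$. It follows that there is $\delta_0\in(0,\ell_0/2]$ with the following property. If $0<|\delta|\le\delta_0$, then $W_b(\cdot+\delta)-W_b$ is not constant on any interval of length $\ell_0/2$ in its domain. If not, $W_b$ would agree with affine functions on finer and finer arithmetic progressions of a fixed extent, and it would be affine on an interval by continuity. By compactness, the oscillation of $W_b(\cdot+\delta)-W_b$ on these intervals is bounded below for $\delta_0/\theta\le|\delta|\le\delta_0$.

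\emph{Step 2.} We allow real displacements in this step and the next, and we call $w$ \emph{flat} if $\Delta_w$ is constant. By Step~1, two different long flat overlaps with the same labels have displacements more than $\delta_0$ apart. So there are finitely many long flat overlaps. Let $E$ consist of those with displacement in $\Gamma$, together with their descendants. Descendants of flat overlaps are flat by \eqref{eq:W}. For large $k$, each $k$-descendant of a long overlap is within bounded distance of a long $k$-descendant, so that the two displacements differ by an element of a fixed finite set. Hence $E$ is finite and closed. A class in $\CC$ contains a long overlap, which is flat by \eqref{eq:disp}. So the class lies in $E$, and $\CC$ is finite.

\emph{Step 3.} For $c'>0$, let $O$ be the set of $w$ for which $\Delta_w$ has oscillation at least $c'$. We claim that, if $c'$ is small, the chain visits $E\cup O$ from any starting point with probability bounded below. It reaches a long overlap $w=(a,b,s)$ with probability bounded below. Suppose that $w\notin E\cup O$, and fix a large $j_0$. If $c'$ is small, compactness provides a long flat overlap $\bar w=(a,b,\bar s)$ with $0<|s-\bar s|\le\delta_0\theta^{-j_0}$. Choose $j\ge j_0$ such that $\delta=\theta^j(s-\bar s)$ satisfies $\delta_0/\theta<|\delta|\le\delta_0$. On $I_w\cap I_{\bar w}$ we have
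\[
\Delta_w(x)=W_b(x-\bar s)-W_b(x-s)+\text{const}.
\]
Let $w'=(a',b',s')$ be a long $j$-descendant of $w$ inside $\theta^j(I_w\cap I_{\bar w})$. By \eqref{eq:W}, on an interval of length $\ell_0/2$ the function $\Delta_{w'}$ is, up to a constant, a translate of $W_{b'}(\cdot+\delta)-W_{b'}$. By Step~1, $w'\in O$ if $c'$ is small. These descendants have total probability bounded below, which proves the claim. By L\'evy's zero--one law, almost every path enters $E$ or visits $O$ infinitely often. A path that enters $E$ is almost surely absorbed in a class of $\CC$.

\emph{Step 4.} It remains to verify $(\ast)$ for $w\in O$. Note that $|I_w|$ is bounded below on $O$, by continuity. By \eqref{eq:disp}, for large $k$ the values $s_k^*$ on the long $k$-descendants form a set of diameter at least $c|\lambda|^k$. They change by $O(1)$ from one long descendant to the next. So there are at least $c|\lambda|^k$ different values. A difference $s_k(x)-s_k(x')$ is a sum of $O(\theta^k)$ signed tile lengths. It is thus an algebraic integer whose conjugates are $O(\theta^k)$. If it is not zero, its norm has modulus at least $1$, and so $|s_k(x)-s_k(x')|\ge c\,\theta^{-dk}$.
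\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tree}]
Choose an integer $Q$ with $Q^\beta\ge2(\rho^{-1}+2)$. Let $N_h(j)$ be the largest cardinality of a $Q^{-j}$-separated subset of $[0,1)$ that contains no $\rho$-tree of height $h$. Then $N_0=0$ and $N_h(0)\le1$. Take such a set and cut $[0,1)$ into $Q$ equal intervals. Any two intervals that contain a tree of height $h-1$ are at distance less than $(\rho Q)^{-1}$. So there are at most $\rho^{-1}+2$ of them, and
\[
N_h(j)\le(\rho^{-1}+2)N_h(j-1)+QN_{h-1}(j-1).
\]
By induction, $N_h(j)\le(2Q)^hQ^{\beta j}$.
\end{proof}

\subsection{Near returns to the origin}\label{sec:returns}

We now prove Proposition~\ref{prop:returns}. Let $\sum_{i=0}^da_ix^i$ be the minimal polynomial of $\theta$. Let $\kappa_n(\xi)$ be the integer nearest to $t_0\theta^n\xi$, and define the \emph{digits}
\[
\tau_n(\xi)=\sum_{i=0}^da_i\,\kappa_{n+i}(\xi)=\sum_{i=0}^da_i\bigl(\kappa_{n+i}(\xi)-t_0\theta^{n+i}\xi\bigr).
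\]
These are bounded integers. There is $q_*>0$ such that $\tau_n(\xi)=0$ whenever $q_{n+i}(\xi)<q_*$ for all $0\le i\le d$. The key arithmetic fact is that later digits determine earlier ones.

\begin{lemma}\label{lem:code}
There is an integer $C_1\ge2$ such that the following holds for all large $k$. If $|\xi-\xi'|\le\theta^k$ and $\tau_n(\xi)=\tau_n(\xi')$ for $k\le n<C_1k-d$, then $|\xi-\xi'|\le\theta^{-k}$.
\end{lemma}

\begin{proof}
Write $\sum_i a_ix^i=(x-\lambda)\sum_{i<d}b_ix^i$. The $b_i$ lie in $\Z[\lambda]$ and are linearly independent over $\Q$. Put
\[
u_n=\sum_{i<d}b_i\bigl(\kappa_{n+i}(\xi)-\kappa_{n+i}(\xi')\bigr).
\]
Since $\sum_i b_i\theta^i=0$, the $u_n$ are uniformly bounded. Moreover, $u_{n+1}-\lambda u_n=\tau_n(\xi)-\tau_n(\xi')$. Hence $|u_k|\le C|\lambda|^{-(C_1-1)k}$. All conjugates of the algebraic integer $u_k$ are $O(\theta^{2k})$. If $|\lambda|^{C_1-1}>\theta^{2d}$ and $k$ is large, the norm of $u_k$ has modulus less than $1$, and so $u_k=0$. Thus $\kappa_k(\xi)=\kappa_k(\xi')$, which gives the claim.
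\end{proof}

Let $f\in\mc L_0$ be a unit vector, let $\xi$ have law $\sigma_f$, and place marks at the times $m\ge0$ as in Section~\ref{sec:local}. Let $\NN[m,n)$ be the number of marks in $[m,n)$. Let $\mc H_m$ be generated by the marks before time $m$; it is trivial for $m\le0$. For $m\ge0$, the conditional law of $\theta^m\xi$ given $\mc H_m$ is the spectral measure of a unit vector in $\mc L_0$.

\begin{lemma}\label{lem:marks}
There is $p_0<1$ such that, for all large $k$ and all $m\ge0$, the following hold.
\begin{enumerate}
\item[(a)] If there is a mark at time $m$, then $\PP\bigl(\NN[m+k,m+C_1k)=0\mid\mc H_{m+1}\bigr)\le p_0$.
\item[(b)] If $\log^4k\le B\le k$, then
\[
\PP\bigl(\NN[m,m+k)\ge B,\ \NN[m+k,m+C_1k)<B/\log^2k\mid\mc H_m\bigr)\le k^{-3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Using $V^m$, we may take $m=0$ and assume that $\xi$ has law $\sigma_g$ for a unit vector $g$. In (a), $g=(1-U_{t_0})g'$ with $g'\in\mc L_0$, and in (b), $g\in\mc L_0$. We take an auxiliary reading $Y=\xi+Z$ at level $0$.

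(a) By \eqref{eq:return}, $g$ vanishes on $\Omega_0$. So $g_Y$ vanishes on the set $\Omega_1$ of those $T\in\Omega_0$ for which the origin lies in the middle half of its tile. By minimality, there are $H,\eps>0$ such that every orbit segment of length $H$ spends a proportion at least $3\eps$ of its time in $\Omega_1$. By the Cauchy--Schwarz inequality,
\[
\Bigl\|\frac1H\int_0^H\me(-\xi_0x)\,U_xg_Y\dd x\Bigr\|^2\le1-3\eps\qquad\text{for all }\xi_0\in\R .
\]
Hence, for large $k$, every ball of radius $\theta^{-k}$ has $\sigma_{g_Y}$-measure at most $1-2\eps$.

Let $\mc Z$ be the set of $\xi$ with $q_n(\xi)<q_*$ for all $k\le n<C_1k$. By Lemma~\ref{lem:code}, $\mc Z\cap B(Y,\theta^k/2)$ lies in a ball of radius $\theta^{-k}$. Therefore
\[
\PP(\xi\in\mc Z)\le1-2\eps+\PP(|Z|>\theta^k/2)\le1-\eps .
\]
If $\xi\notin\mc Z$, there is a mark in $[k,C_1k)$ with probability at least $q_*$. So we can take $p_0=1-\eps q_*$.

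(b) Given $\xi$, the marks are independent. By Chernoff's bounds, up to an error $\exp(-c\log^2k)$, it suffices to estimate the probability that
\[
\sum_{n<k}q_n(\xi)\ge B/2\qquad\text{and}\qquad\sum_{k\le n<C_1k}q_n(\xi)\le2B/\log^2k .
\]
By the second inequality, only $O(B/\log^2k)$ of the digits $\tau_n(\xi)$ with $k\le n<C_1k-d$ are different from $0$. So there are at most $\exp(CB/\log k)$ possible strings of digits. By Lemma~\ref{lem:code}, the points of $B(Y,\theta^k/2)$ with a given string form a set of diameter at most $\theta^{-k}$. If this set contains a point that satisfies the first inequality, then its $\sigma_{g_Y}$-measure is at most $C\exp(-c_0B/2)$, by Lemma~\ref{lem:ball}. The probability in question is thus at most $\exp(-c_0B/3)+\PP(|Z|>\theta^k/2)$. The total is at most $k^{-3}$ for large $k$.
\end{proof}

Part (a) gives a polynomial number of marks with a fixed probability.

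\begin{lemma}\label{lem:growth}
There are $\gamma,p_1>0$ such that, for all large $k$ and all $m\ge0$, we have $\PP\bigl(\NN[m,m+k)\ge k^{3\gamma}\mid\mc H_{m+1}\bigr)\ge p_1$ whenever there is a mark at time $m$.
\end{lemma}

\begin{proof}
For $s\in(0,1)$, let $1-x_k$ be the supremum of $\EE[\exp(-s\NN[m,m+k))\mid\mc H_{m+1}]$ over all $m$ and all histories with a mark at time $m$. Then $x_k$ is non-decreasing in $k$, and $x_k\ge s/2$. Let $G$ be the event that there is a mark in $[m+k,m+C_1k)$. Restarting at the first such mark, we see that
\[
\EE\bigl[\exp(-s\NN[m,m+(C_1+1)k))\mid\mc H_{m+1}\bigr]\le\EE\bigl[\exp(-s\NN[m,m+k))\,(1-x_k+x_k\mathbf 1_{G^c})\mid\mc H_{m+1}\bigr].
\]
By Lemma~\ref{lem:marks}(a), the right side is at most $(1-x_k)^2+p_0x_k$ for all $k\ge k_1$, where $k_1$ does not depend on $s$. That is,
\[
x_{(C_1+1)k}\ge x_k(2-p_0-x_k).
\]
Put $p_1=(1-p_0)/4$. As long as $x_k\le2p_1$, multiplying $k$ by $C_1+1$ multiplies $x_k$ by at least $1+2p_1$. So, for a small $\gamma>0$, all large $k$ and $s=k^{-4\gamma}$, we have $x_k\ge2p_1$. The claim follows from $1-\exp(-s\NN)\le sk^{3\gamma}+\mathbf 1_{\{\NN\ge k^{3\gamma}\}}$.
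\end{proof}

Part (b) of Lemma~\ref{lem:marks} now provides many attempts at this event. For $m\in\Z$, let $F(m,k)$ be the event that
\[
\NN[m,m+k)\ge k^{\gamma/2}\qquad\text{and}\qquad\NN[m+k,m+2k)<k^{2\gamma}.
\]

\begin{lemma}\label{lem:fault}
There is $c>0$ such that, for all large $k$ and all $m\in\Z$, we have $\PP(F(m,k)\mid\mc H_m)\le\delta_k:=\exp(-c\sqrt{\log k})$.
\end{lemma}

\begin{proof}
Put $J=\lceil\sqrt{\log k}\rceil$ and $h=\lfloor k/J\rfloor$. Cut $[\max\{m,0\},\infty)$ into windows of length $h$. At most $2J+2$ of them begin before $m+2k$. We apply Lemma~\ref{lem:marks}(b), with $h$ in place of $k$, to these windows and to all integers $B$. Outside an event of probability at most $(2J+2)h^{-2}$, each of these windows with $B\ge\log^4h$ marks is followed, within the next $C_1-1$ windows, by one with at least $B/(C_1\log^2h)$ marks.

On $F(m,k)$, some window that meets $[m,m+k)$ has at least $k^{\gamma/2}/(J+1)$ marks. Since $(C_1\log^2h)^{2J+2}=k^{o(1)}$, we can iterate the above until time $m+2k$. So, outside the exceptional event, every subinterval of $[m+k,m+2k)$ of length $(C_1+2)h$ contains a mark.

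Let $n_1$ be the first mark at or after $m+k$, and let $n_{i+1}$ be the first mark at or after $n_i+h$. We have just seen that $n_i\le m+2k-h$ for all $i\le cJ$. On $F(m,k)$, all of these satisfy $\NN[n_i,n_i+h)<k^{2\gamma}\le h^{3\gamma}$. The $n_i$ are stopping times, so by Lemma~\ref{lem:growth} this has probability at most $(1-p_1)^{\lfloor cJ\rfloor}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:returns}]
In this proof, $k$ and $L$ run through large powers of $2$. Note that $\sum_k\delta_k^{1/2}<\infty$.

If $\sum_nq_n(\xi)<\infty$, then Lemma~\ref{lem:code} with $\xi'=0$ gives $\xi=0$. So, almost surely on $\{\xi\ne0\}$, there are infinitely many marks. By Lemma~\ref{lem:growth}, after each mark the conditional probability that $\NN[0,k)\ge k^{\gamma/2}$ for infinitely many $k$ is at least $p_1$. By L\'evy's zero--one law, this event holds almost surely on $\{\xi\ne0\}$. By Lemma~\ref{lem:fault} and the Borel--Cantelli lemma, only finitely many of the events $F(0,k)$ occur. It follows inductively that $\NN[0,2k)\ge k^{2\gamma}$ for all large $k$. Thus, almost surely on $\{\xi\ne0\}$,
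\begin{equation}\label{eq:top}
\NN[0,n)\ge(2n)^\gamma\qquad\text{for all large }n .
\end{equation}

Suppose that $n>L$ satisfies \eqref{eq:top} and that $\NN[n-L,n)<L^\gamma$. The inequality $\NN[n-k,n)\ge k^\gamma$ holds for the first $k\ge n$ and fails for $k=L$. So there is $k\in[L,n)$ such that it fails for $k$ and holds for $2k$. Then $\NN[n-2k,n-k)\ge(2^\gamma-1)k^\gamma\ge k^{\gamma/2}$, and hence $F(n-2k,k)$ occurs.

Let $D_k(n)=\mathbf 1_{F(n-2k,k)}-\PP(F(n-2k,k)\mid\mc H_{n-2k})$. These variables have variance at most $\delta_k$, and $D_k(n)$ is orthogonal to $D_k(n')$ if $|n-n'|\ge2k$. So, with $N$ running through the powers of $2$,
\[
\sum_N\sum_{k\le N}\EE\Bigl|\frac1N\sum_{n<N}D_k(n)\Bigr|\le\sum_k\sum_{N\ge k}2\Bigl(\frac{k\,\delta_k}N\Bigr)^{1/2}<\infty .
\]
Thus $\sum_{k\le N}|\sum_{n<N}D_k(n)|=o(N)$ almost surely along the powers of $2$. Together with the previous paragraph and Lemma~\ref{lem:fault}, this shows that, almost surely on $\{\xi\ne0\}$, the set $\{n:\NN[n-L,n)<L^\gamma\}$ has upper density at most $2\sum_{k\ge L}\delta_k$.

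Finally, Jensen's inequality gives $\Psi_L(\theta^n\xi)\le C\,\EE[\exp(-c_0\NN[n,n+L))\mid\xi]$. Given $\xi$, the variables $\NN[n,n+L)$ have finite range of dependence. By the law of large numbers, almost surely on $\{\xi\ne0\}$,
\[
\limsup_{N\to\infty}\frac1N\sum_{n<N}\Psi_L(\theta^n\xi)\le C\Bigl(\exp(-c_0L^\gamma)+2\sum_{k\ge L}\delta_k\Bigr).
\]
The right side tends to $0$ as $L\to\infty$. Since $\Psi_L$ decreases with $L$, the proof is complete.
\end{proof}

\end{document}
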